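\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\colim}{\operatorname*{colim}}
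\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\pt}{\mathrm{pt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Tannaka duality without continuity or coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We weaken two hypotheses common to the Tannaka duality theorems of Lurie, Bhatt--Halpern-Leistner and Stefanich, and show that both improvements are sharp. Exact functors can replace colimit preserving ones if and only if there is no measurable cardinal. On $n$-truncated test schemes, $\EE_k$-monoidal functors can replace symmetric monoidal ones if and only if $k\geq n+2$. On classical affine test schemes, the tensor constraint need only be unital, associative and symmetric up to homotopy.
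\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

This paper asks how much structure a functor between categories of quasi-coherent complexes must carry before it is forced to come from a map of stacks. A map $f:S\to X$ has a pullback $f^*:D(X)\to D(S)$ that preserves colimits, tensor products and connective objects. Tannaka duality is the converse. Lurie proved it for quasi-compact stacks with affine diagonal, assuming in addition that the functor preserves flat objects \cite[Theorem 3.4.2]{DAG}. Bhatt and Halpern-Leistner replaced flatness by a finiteness condition \cite[Theorem 1.4]{BHL}:

\begin{theorem}[Bhatt--Halpern-Leistner]\label{thm:BHL}
If $X$ is a noetherian spectral algebraic stack with quasi-affine diagonal and $S$ is affine, then pullback defines a fully faithful functor
\[ \Map(S,X)\to\Fun^L_\otimes(D(X),D(S)). \]
A functor lies in the essential image exactly when it preserves connectivity and pseudo-coherence.
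\end{theorem}

The target consists of the colimit preserving symmetric monoidal functors. Call a stack \emph{quasi-geometric} if it has quasi-affine diagonal and a faithfully flat cover by an affine scheme. For such stacks, Stefanich removed both finiteness conditions \cite[Theorem 1.0.3]{St}:

\begin{theorem}[Stefanich]\label{thm:St}
If $X$ is quasi-geometric and $S$ is affine, then $\Map(S,X)$ is the space of functors in $\Fun^L_\otimes(D(X),D(S))$ that preserve connective objects.
\end{theorem}

Two hypotheses are present in all of these results. The functor must commute with arbitrary direct sums, and it must come with the infinitely many coherence homotopies that make up a symmetric monoidal structure.

\subsection{Tannaka duality results}

We determine how much of each hypothesis is needed. Recall that an uncountable cardinal $\kappa$ is \emph{measurable} if it carries a nonprincipal $\kappa$-complete ultrafilter. All that remains of continuity is the following condition on $F:D(X)\to D(S)$:
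\begin{itemize}
\item[(M)] For every measurable cardinal $\kappa$, the functor $F$ preserves the direct sum of $\kappa$ copies of $\calO_X$.
\end{itemize}
This condition is empty when there is no measurable cardinal. That is the case under the axiom of constructibility, and also when the small sets are those of the least uncountable Grothendieck universe.

\begin{theorem}\label{thm:main}
Let $X$ be quasi-geometric. Let $S=\Spec(R)$ with $R$ an $n$-truncated connective $\EE_\infty$-ring, where $0\leq n\leq\infty$, and let $n+2\leq k\leq\infty$. Then pullback defines a fully faithful functor
\[ \Map(S,X)\to\Fun^{\ex}_{\EE_k}(D(X),D(S)) \]
to the $\infty$-category of exact $\EE_k$-monoidal functors. A functor lies in the essential image exactly when it preserves connective objects and satisfies \textup{(M)}.
\end{theorem}

The case $n=k=\infty$ puts no condition on $R$, and already strengthens Theorems \ref{thm:BHL} and \ref{thm:St}. The case $n=0$ says that braided functors suffice on classical test schemes. There one can do without coherence data altogether.

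\begin{definition}\label{def:weak}
A \emph{weak tensor functor} is an exact functor $F:D(X)\to D(S)$ with an equivalence $\calO_S\simeq F(\calO_X)$ and an equivalence of functors
\[ \mu:F(-)\otimes F(-)\simeq F(-\otimes-), \]
such that the unit, symmetry and associativity diagrams commute in the homotopy categories of functors of one, two and three variables. An \emph{isomorphism} of weak tensor functors is a homotopy class of natural equivalences that respects both structure maps up to homotopy.
\end{definition}

The homotopies are neither chosen nor required to be compatible. Note, however, that $F$ and $\mu$ are given on $\infty$-categories, and not only on triangulated categories.

\begin{theorem}\label{thm:weak}
Let $X$ be quasi-geometric and let $S$ be a classical affine scheme. Then pullback identifies $\Map(S,X)$ with the groupoid of weak tensor functors $D(X)\to D(S)$ that preserve connective objects and satisfy \textup{(M)}.
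\end{theorem}

\subsection{Sharpness and applications}

Neither the bound on $k$ nor condition (M) can be improved. Moreover, for stacks that are not themselves of measurable size, the symmetric monoidal functors violating (M) are all accounted for by the point $\pt=\Spec(\Sph)$. Write $\calT_X(S)$ for the space of all exact symmetric monoidal functors $D(X)\to D(S)$ that preserve connective objects.

\begin{theorem}\label{thm:sharp}\hfill
\begin{enumerate}
\item Let $1\leq k<\infty$, let $X=B\G_m^2$ over $\Q$, and let $R=\Q\oplus\Q[k-1]$. There is a colimit preserving $\EE_k$-monoidal functor $D(X)\to D(R)$ that preserves connective objects and is not $\EE_k$-monoidally equivalent to a pullback.
\item Suppose that there is a measurable cardinal, and let $\lambda$ be the least one. Let $X$ be a quasi-geometric stack with a flat affine cover $U$ such that $\pi_*\Gamma(U\times_XU,\calO)$ has cardinality less than $\lambda$. Then for every affine $S$ there is a natural equivalence
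\[ \calT_X(S)\simeq\Map(S,X)\times\calT_{\pt}(S). \]
The functor attached to $(f,J)$ agrees with $f^*$ on pseudo-coherent complexes and restricts to $J$ on spectra. If $S$ is nonempty, some $J\in\calT_{\pt}(S)$ does not preserve colimits.
\end{enumerate}
\end{theorem}

We do not compute the factor $\calT_{\pt}(S)$ in the presence of measurable cardinals. The abstract of \cite{BHL} speaks of exact functors, whereas the theorem proved there concerns colimit preserving ones. The difference between the two statements is precisely a large cardinal axiom:

\begin{corollary}\label{cor:equiv}
The following are equivalent.
\begin{enumerate}
\item There is no measurable cardinal.
\item Theorem \ref{thm:BHL} holds with $\Fun^{\ex}_\otimes$ in place of $\Fun^L_\otimes$.
\item For every quasi-compact quasi-separated spectral algebraic space $X$ and every affine $S$, pullback gives $\Map(S,X)\simeq\Fun^{\ex}_\otimes(D(X),D(S))$.
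\item Every exact symmetric monoidal endofunctor of spectra is equivalent to the identity.
\end{enumerate}
\end{corollary}

\subsection{A key intermediate result}

Continuity is supplied by a general statement. It uses no $t$-structure on the source and no axioms on the tensor constraint.

\begin{theorem}\label{thm:cont}
Let $\calC$ be a presentable stable monoidal $\infty$-category whose tensor product preserves colimits in each variable, and let $R$ be a connective $\EE_\infty$-ring. Let $F:\calC\to D(R)$ be an exact functor with $F(\one)\simeq R$ that admits a natural equivalence $F(-)\otimes_RF(-)\simeq F(-\otimes-)$.

If $F$ does not preserve colimits, let $\kappa$ be the least cardinal such that $F$ fails to preserve some direct sum indexed by $\kappa$. Then $\kappa$ is measurable, and $F$ fails to preserve the direct sum of $\kappa$ copies of $\one$.
\end{theorem}

The idea is that $\bigoplus_{i\geq0}R[2i]$ is also a product, and that this single sum controls all countable sums. The second step uses objects that are unbounded below.

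\subsection{Relation to existing work}

The strategy of transporting a flat cover along a tensor functor is Lurie's \cite{DAG}. The treatment of a quasi-affine map as a localization of a connective algebra, and the d\'evissage at the end of Lemma \ref{lem:local}, come from \cite[\S\S2, 5]{BHL}. The closest earlier result is Theorem \ref{thm:St}. We do not use it, but we do rely on the K\"unneth theorem from the same paper. The idea that a K\"unneth formula forces flatness is also Stefanich's, and Lemma \ref{lem:flat} adapts it to functors that carry no coherent structure.

Versions of Tannaka duality for small categories, as in \cite{Bh}, \cite[\S3.2]{BHL} and \cite{HR}, involve only finite colimits. They do not address whether a given functor on $D(X)$ is determined by its restriction to small objects. Hall and Rydh \cite{HR} weaken the hypothesis on the diagonal for abelian categories and excellent test schemes. Mundinger and Sahai \cite{MS} treat animated rings, where one needs more structure than a symmetric monoidal functor.

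Corollary \ref{cor:equiv}(4) is a stable analogue of the theorem of Trnkov\'a \cite{Tr} and Blass \cite{Bl} that the category of sets has a nontrivial exact endofunctor if and only if there is a measurable cardinal. Our counterexample is the ultrapower functor used there. The passage from countable to larger sums is the classical argument of \L o\'s and Eda \cite[\S III.3]{EM}; compare \cite[Proposition 26]{BZ}. What is new in Theorem \ref{thm:cont} is the countable case.

\subsection{Notation and conventions}

Stacks are fpqc sheaves on connective $\EE_\infty$-rings, and we follow \cite{HA,SAG}. We write $D(X)$ for the stable $\infty$-category of quasi-coherent complexes and $\Sph$ for the sphere spectrum. Indexing is homological, and \emph{coconnective} means that $\pi_i=0$ for $i>0$. Flat modules are connective. Unadorned products of stacks and tensor products of rings are over $\Sph$.

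Every map $g$ from an affine scheme to a quasi-geometric stack is quasi-affine. Hence $g_*$ preserves colimits and bounded below objects, and satisfies base change and the projection formula \cite[\S3.2]{DAG}. The $t$-structure on a quasi-geometric stack is left and right complete \cite[\S9.1.3]{SAG}.

A \emph{homotopy algebra} in an $\infty$-operad is a commutative algebra in its homotopy operad. If $Q$ is a homotopy algebra of modules and $c\in\pi_0Q$, then $Q[1/c]$ is the telescope of multiplication by $c$, and likewise for homotopy $Q$-modules.

\section{Automatic continuity}

In this section we prove Theorem \ref{thm:cont}, and we keep its notation. The first lemma reduces arbitrary sums to sums of shifts of the unit.

\begin{lemma}\label{lem:retract}
Let $(d_i)_{i\in I}$ be integers. If $F$ preserves the sum of the family $(\one[d_i])_{i\in I}$, then it preserves every sum indexed by $I$.
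\end{lemma}

\begin{proof}
Given $(M_i)_{i\in I}$, put $W=\bigoplus_iM_i[-d_i]$. Tensoring with $F(W)$ shows that $F$ preserves the sum of the family $(W[d_i])$. Each $M_i$ is a retract of $W[d_i]$. Thus $\bigoplus F(M_i)\to F(\bigoplus M_i)$ is a retract of an equivalence.
\end{proof}

\begin{lemma}\label{lem:countable}
The functor $F$ preserves countable sums.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:retract}, it is enough to treat $P=\bigoplus_{i\geq0}\one[2i]$. Let $u:P[2]\to P$ be the shift and $\iota:\one\to P$ the first summand. The map
\begin{equation}\label{eq:koszul}
(u\otimes1-1\otimes u,\ \iota\otimes1):(P\otimes P)[2]\oplus(\one\otimes P)\to P\otimes P
\end{equation}
is an equivalence. Indeed, it comes from a map of connective spectra, and on homology the assertion is that $\Z[x,y]=(x-y)\Z[x,y]\oplus\Z[y]$.

Put $M=F(P)$ and $M_0=\bigoplus_{i\geq0}R[2i]$. The inclusions and projections of $P$ give maps
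\[ M_0\to M\to\prod_{i\geq0}R[2i]. \]
Their composite is an equivalence because $R$ is connective. Both commute with the shift up to homotopy, as one checks on summands and on factors. So $M\simeq M_0\oplus C$, and $F(u)$ respects this decomposition. We must show that $C=0$.

Apply $F$ to \eqref{eq:koszul}, and project onto the summand $C\otimes_RM_0$ of $M\otimes_RM$. The map $F(\iota)\otimes1$ has no component there, since $F(\iota)$ lands in $M_0$. Hence $F(u)\otimes1-1\otimes F(u)$ is surjective on
\[ \pi_*(C\otimes_RM_0)=(\pi_*C)[y], \]
where it acts as $F(u)-y$. This operator raises the $y$-degree of every nonzero polynomial, so its image contains no nonzero constant. Thus $\pi_*C=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
An exact functor that preserves sums preserves colimits, so $\kappa$ exists. It is uncountable by Lemma \ref{lem:countable}. By Lemma \ref{lem:retract}, $F$ does not preserve the sum $M=\bigoplus_\kappa\one$.

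For $I\subset\kappa$, let $e_I$ be the idempotent on $\pi_*F(M)$ induced by projection onto the summands in $I$. The map $\bigoplus_\kappa\pi_*F(\one)\to\pi_*F(M)$ is injective, so some element $x$ lies outside its image. Consider the ideal of subsets
\[ \calN=\{I\subset\kappa: e_Ix=0\}. \]
Suppose that $I$ is a disjoint union of fewer than $\kappa$ subsets $I_\alpha$. By minimality of $\kappa$, only finitely many $e_{I_\alpha}x$ are nonzero, and their sum is $e_Ix$. It follows that $\calN$ is closed under unions of fewer than $\kappa$ sets. It also follows that the Boolean algebra $2^\kappa/\calN$ has no infinite sequence of pairwise disjoint nonzero elements, and is therefore finite.

Choose a partition $\kappa=I_1\sqcup\dots\sqcup I_r$ representing its atoms. Each $\{I:I\cap I_s\notin\calN\}$ is a $\kappa$-complete ultrafilter. If it is principal at $i$, then $e_{I_s}x=e_{\{i\}}x$ comes from the $i$-th summand. Since $x=\sum_se_{I_s}x$, one of these ultrafilters is nonprincipal.
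\end{proof}

\section{Flat covers from tensor functors}\label{sec:covers}

Fix a quasi-geometric stack $X$, a faithfully flat map $p:U=\Spec(A)\to X$, and a connective $\EE_\infty$-ring $R$. Let $F:D(X)\to D(R)$ be a weak tensor functor that preserves colimits and connective objects. Put
\[ \calB=p_*\calO_U,\qquad E=F(\calB), \]
and write $\Gamma(U,M)$ for the $A$-module $p^*M$. Both duality theorems rest on the following result.

\begin{proposition}\label{prop:cover}
There are $c_1,\dots,c_r\in\pi_0E$ such that $\prod_iE[1/c_i]$ is a faithfully flat $R$-module.
\end{proposition}

We first explain how such a cover produces points of $X$. Then we bound the Tor-amplitude of $E$, and finally we find localizations of $E$ that are connective.

\subsection{Kernels of functors}

Functors between two symmetric monoidal $\infty$-categories form an $\infty$-operad under Day convolution \cite[\S2.2.6]{HA}. An operation $(G_1,\dots,G_r)\to G$ is a natural transformation
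\[ G_1(M_1)\otimes\dots\otimes G_r(M_r)\to G(M_1\otimes\dots\otimes M_r). \]
The $\EE_k$-algebras in this operad are the lax $\EE_k$-monoidal functors, and a weak tensor functor is a homotopy algebra in it. For $k\geq2$ the spaces of the operad $\EE_k$ are connected, so an exact $\EE_k$-monoidal functor has an underlying weak tensor functor.

\begin{lemma}\label{lem:kernel}
Let $g:\Spec(A')\to X$ be any map. There is an adjunction of $\infty$-operads
\[ \Fun^L(D(X),D(R))\rightleftarrows D(A'\otimes R), \]
with left adjoint $G\mapsto G(g_*\calO)$ and right adjoint $Q\mapsto g^*(-)\otimes_{A'}Q$. It induces adjunctions on $\EE_k$-algebras and on homotopy algebras. Moreover, $G(g_*N)\simeq N\otimes_{A'}G(g_*\calO)$ for $N\in D(A')$, compatibly with these structures.
\end{lemma}

\begin{proof}
The functor $(N,Q)\mapsto N\otimes_{A'}Q$ is lax symmetric monoidal, so it gives a map of $\infty$-operads
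\[ D(A'\otimes R)\to\Fun^L(D(A'),D(R)). \]
This is an equivalence, because functors $D(A')^r\to D(R)$ that preserve colimits in each variable are the same as modules over $(A')^{\otimes r}\otimes R$. Next, $g^*$ and $g_*$ form an adjunction of colimit preserving lax symmetric monoidal functors. Hence precomposition with $g_*$ is left adjoint, as a map of $\infty$-operads, to precomposition with $g^*$.
\end{proof}

In particular, $E$ is a bounded below homotopy algebra in $D(A\otimes R)$. The projection formula gives
\begin{equation}\label{eq:basechange}
F(M)\otimes_RE\simeq F(M\otimes\calB)\simeq\Gamma(U,M)\otimes_AE.
\end{equation}

\begin{lemma}\label{lem:point}
Let $C$ be a connective $\EE_\infty$-algebra over $A\otimes R$, and let $h:\Spec(C)\to U\to X$ be the resulting map. Let $e:E\to C$ be a map of homotopy algebras in $D(A\otimes R)$ that induces $(\pi_*E)[1/c]\cong\pi_*C$ for some $c\in\pi_0E$. Then the transformation $\alpha:F(-)\otimes_RC\to h^*$ obtained from $e$ by Lemma \ref{lem:kernel} is an equivalence.
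\end{lemma}

\begin{proof}
The equivalence \eqref{eq:basechange} is given by the unit $F(M)\to\Gamma(U,M)\otimes_AE$ of the adjunction, followed by the multiplication of $E$. The map $\alpha$ is given by the same unit, followed by $e$ and the multiplication of $C$. Since $e$ is multiplicative, $\pi_*\alpha$ is obtained from the isomorphism that \eqref{eq:basechange} induces on homotopy groups by inverting $c$.
\end{proof}

\subsection{Tor-amplitude}

We use the following special case of \cite[Theorem 1.0.6(1)]{St}.

\begin{theorem}[Stefanich]\label{thm:kunneth}
The external product identifies $D(X\times X)$ with the left completion of $D(X)\otimes D(X)$, for the $t$-structure generated by products of connective objects.
\end{theorem}

Let $\calD$ be one of $D(X)$, $D(R)$ and $\Sp$. By the universal property of left completion \cite[\S C.3.6]{SAG}, restriction along $\boxtimes$ identifies colimit preserving right $t$-exact functors $D(X\times X)\to\calD$ with bifunctors that preserve colimits in each variable and take pairs of connective objects to connective objects. This is an equivalence of $\infty$-categories, so it applies to natural transformations and their homotopies. It extends at once to functors that are right $t$-exact up to a shift.

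\begin{lemma}\label{lem:flat}
Let $N$ be a bounded below $R$-module.
\begin{enumerate}
\item If $N$ is discrete, then $E\otimes_RN$ is coconnective.
\item If $E\otimes_RN=0$, then $N=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $N$ is connective. Put $\Psi=F(-)\otimes_RN$, and let $\Delta$ be the diagonal of $X$. Define $P:D(X\times X)\to D(X)$ by $P(L)=\mathrm{pr}_{2*}(p\times\id)^*L$, so that $P(M\boxtimes M')=\Gamma(U,M)\otimes_\Sph M'$. Restriction to the graph $U\to U\times X$ of $p$ gives
\[ \theta_L:P(L)\to p_*p^*\Delta^*L=\calB\otimes\Delta^*L. \]
On $M\boxtimes M'$ this is $\ev_M\otimes M'$, where $\ev_M:\Gamma(U,M)\otimes_\Sph\calO_X\to\calB\otimes M$ is evaluation of global sections. Applying $F$ to $\ev_M$ gives a natural map of spectra
\[ \sigma_M:\Gamma(U,M)\to F(\calB\otimes M)\simeq E\otimes_RF(M). \]

By Theorem \ref{thm:kunneth}, the following formulas on external products define data on all of $D(X\times X)$:
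\begin{itemize}
\item a functor $K:D(X\times X)\to D(X)$, with $K(M\boxtimes M')=M\otimes_\Sph\Psi(M')$;
\item an equivalence of spectra $\Psi P(L)\simeq\Gamma(U,K(L))$, both sides being $\Gamma(U,M)\otimes_\Sph\Psi(M')$;
\item an $R$-linear map $m_L:FK(L)\to\Psi(\Delta^*L)$, given by $F(M)\otimes_\Sph\Psi(M')\to\Psi(M\otimes M')$.
\end{itemize}
We claim that the composite
\[ \Psi P(L)\simeq\Gamma(U,K(L))\xrightarrow{\ \sigma\ }E\otimes_RFK(L)\xrightarrow{1\otimes m_L}E\otimes_R\Psi(\Delta^*L)\simeq\Psi(\calB\otimes\Delta^*L) \]
is homotopic to $\Psi(\theta_L)$. It suffices to check this for $L=M\boxtimes M'$, naturally in $M$ and $M'$. By the associativity axiom, the composite is then
\[ \Gamma(U,M)\otimes_\Sph\Psi(M')\xrightarrow{\sigma_M\otimes1}F(\calB\otimes M)\otimes_R\Psi(M')\xrightarrow{\ \mu\ }\Psi(\calB\otimes M\otimes M'). \]
By naturality of $\mu$ with respect to $\ev_M$, together with the unit axiom, this is $\Psi(\ev_M\otimes M')$. The claim follows.

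Now take $L=\Delta_*\calO_X$, with counit $\epsilon:\Delta^*L\to\calO_X$. By base change and the triangle identity, $(1\otimes\epsilon)\circ\theta_L:P(L)\to\calB$ is an equivalence. Put $K_0=K(L)$ and $v=\Psi(\epsilon)\circ m_L:F(K_0)\to N$. By the claim, the composite
\begin{equation}\label{eq:retract}
\Gamma(U,K_0)\xrightarrow{\ \sigma\ }E\otimes_RF(K_0)\xrightarrow{1\otimes v}E\otimes_RN
\end{equation}
is an equivalence.

Suppose that $N$ is discrete. Since $F(\tau_{\geq1}K_0)$ is $1$-connective, $v$ factors through $F(\tau_{\leq0}K_0)$. By naturality of $\sigma$, the equivalence \eqref{eq:retract} factors through $\Gamma(U,\tau_{\leq0}K_0)$. This spectrum is coconnective because $p$ is flat, which proves (1).

If $E\otimes_RN=0$, then \eqref{eq:retract} gives $K_0=0$. The unit $\calO_{X\times X}\to L$ shows that the action map $m_{\calO}:R\otimes_\Sph N\to N$ factors through $F(K_0)$. Hence $N=0$.
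\end{proof}

\subsection{Proof of Proposition \ref{prop:cover}}

When the diagonal is affine, $E$ is connective and Lemma \ref{lem:flat} finishes the proof. In general we must remove the boundary of a quasi-affine map.

\begin{construction}\label{con:ideal}
Let $g:W\to X$ be a map from an affine scheme, and put $\calA=\tau_{\geq0}g_*\calO_W$. Then $W$ is a quasi-compact open substack of $Y=\Spec_X(\calA)$. Its complement is cut out by a quasi-coherent ideal $\calI\subset\pi_0\calA$. To obtain one, give the preimage of the complement in the affine scheme $U\times_XY$ any classical closed subscheme structure, and take its schematic image in $Y$. This works because schematic images of quasi-compact maps commute with flat base change and are supported on the closure of the image.

Put $\calJ_g=\fib(\calA\to\pi_0\calA/\calI)$. This complex is connective, and the natural map $g^*\calJ_g\to\calO_W$ is surjective on $\pi_0$. Let $J_g(F)\subset\pi_0F(g_*\calO_W)$ be the image of $\pi_0F(\calJ_g)$.
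\end{construction}

\begin{lemma}\label{lem:local}
For every $c\in J_g(F)$, the module $F(g_*\calO_W)[1/c]$ is connective.
\end{lemma}

\begin{proof}
Lift $c$ to $\pi_0F(\calJ_g)$, and use the same letter for all images of the lift. Let $\calG=\fib(\calA\to g_*\calO_W)$. As $F(\calA)$ is connective, it is enough to show that $F(\calG)[1/c]=0$. This module is bounded below, so by Lemma \ref{lem:flat}(2) we may first tensor with $E$.

Put $T=\Gamma(U,\calA)$ and $I=\Gamma(U,\calI)$. Then $Q=T\otimes_AE$ is a bounded below homotopy algebra in $D(T)$. By \eqref{eq:basechange},
\[ F(\calG)\otimes_RE\simeq\Gamma(U,\calG)\otimes_TQ, \]
and $c$ acts on the right side through its image in $\pi_0Q=\pi_0F(\calA\otimes\calB)$. That image comes from $\Gamma(U,\calJ_g)\otimes_AE$, so it vanishes in $\pi_0((\pi_0T/I)\otimes_TQ)$. It therefore vanishes in $\pi_0((\pi_0T/I')\otimes_TQ)$ for some finitely generated ideal $I'\subset I$. Thus
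\[ (\pi_0T/I')\otimes_TQ[1/c]=0. \]
The $T$-modules killed by $-\otimes_TQ[1/c]$ are closed under colimits, shifts and extensions. So they include all bounded modules whose homotopy groups are $I'$-power torsion. Since $Q[1/c]$ is bounded below, Postnikov towers extend this to bounded below modules. The module $\Gamma(U,\calG)$ is of this kind, because it is supported on $V(I)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cover}]
For $c\in J_p(F)$, the module $E[1/c]$ is connective by Lemma \ref{lem:local}. It is a filtered colimit of copies of $E$, so it is flat by Lemma \ref{lem:flat}(1). It remains to find finitely many such elements that detect every residue field of $\pi_0R$.

Since $p^*\calJ_p\to\calO_U$ is surjective on $\pi_0$, the unit of $\calB$ factors through the multiplication $\calJ_p\otimes\calB\to\calB$. Hence $1\in\pi_0E$ lifts to $\pi_0(F(\calJ_p)\otimes_RE)$. Now $F(\calJ_p)$ is a filtered colimit of connective perfect $R$-modules. So there is such a module $H$, with a map $H\to F(\calJ_p)$, for which $1$ lifts to $\pi_0(H\otimes_RE)$. Let $c_1,\dots,c_r\in J_p(F)$ be the images of generators of $\pi_0H$.

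Let $\ell$ be a residue field of $\pi_0R$, and denote base change by a subscript. By Lemma \ref{lem:flat}, $E_\ell$ is nonzero and coconnective. The multiplication map
\[ \pi_0(H_\ell\otimes_\ell E_\ell)=\bigoplus_{d\geq0}\pi_dH_\ell\otimes_\ell\pi_{-d}E_\ell\longrightarrow\pi_0E_\ell \]
has $1$ in its image. It kills the terms with $d>0$, because $\pi_dH_\ell$ maps to $\pi_dE_\ell=0$. So the $c_i$ generate the unit ideal of the nonzero commutative ring $\pi_0E_\ell$. One of them is not nilpotent there, and for that one $E[1/c_i]\otimes_R\ell\neq0$.
\end{proof}

\section{Partially commutative functors}

We now prove Theorem \ref{thm:main}, using two standard facts about $\EE_k$-algebras. The first is \cite[Corollary 5.1.1.7]{HA}, applied to the $(n+1)$-category of connective $n$-truncated modules.

\begin{lemma}\label{lem:stable}
Let $T$ be a connective $\EE_\infty$-ring and let $k\geq n+2$. The forgetful functor from $\EE_\infty$-algebras to $\EE_k$-algebras in $D(T)$ is an equivalence on connective $n$-truncated algebras.
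\end{lemma}

\begin{lemma}\label{lem:Ekloc}
Let $T$ be an $\EE_\infty$-ring, let $Q$ be an $\EE_k$-algebra in $D(T)$ with $2\leq k\leq\infty$, and let $H$ be a perfect $Q$-module. There is a map $Q\to Q'$ of $\EE_k$-algebras in $D(T)$ that exhibits $D(Q')$ as the quotient of $D(Q)$ by the localizing subcategory generated by $H$. For any such map and any $\EE_k$-algebra $C$, the map $\Map(Q',C)\to\Map(Q,C)$ is the inclusion of the components on which $H\otimes_QC=0$.
\end{lemma}

\begin{proof}
The construction $Q\mapsto D(Q)$ is fully faithful from $\EE_k$-algebras in $D(T)$ to $T$-linear presentably $\EE_{k-1}$-monoidal $\infty$-categories \cite[\S4.8.5, Corollary 5.1.2.6]{HA}. The unit generates $D(Q)$, so every localizing subcategory is a two-sided ideal. The quotient therefore inherits the monoidal structure, and is universal among such categories under $D(Q)$ in which $H$ vanishes. Its unit is a generator, and is compact because $H$ is. Take $Q'$ to be the endomorphism algebra of this unit.
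\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $k=\infty$, full faithfulness is \cite[Proposition 3.3.11]{DAG}. So for $f,g\in X(R)$ we must compare $\EE_\infty$-monoidal and $\EE_k$-monoidal transformations $f^*\to g^*$. Let $V=S\times_{f,X,g}S$, a quasi-affine scheme. By Lemma \ref{lem:kernel}, the two spaces in question consist of the $\EE_\infty$-maps and the $\EE_k$-maps
\[ f^*g_*\calO=\Gamma(V,\calO)\to R \]
in $D(R\otimes R)$.

Put $B=\tau_{\geq0}\Gamma(V,\calO)$. Maps $B\to R$ factor uniquely through $\tau_{\leq n}B$, so for $B$ the two mapping spaces agree by Lemma \ref{lem:stable}. Let $H$ be the Koszul complex on finitely many equations for the complement of $V$ in $\Spec(B)$. Then $B\to\Gamma(V,\calO)$ is the localization of Lemma \ref{lem:Ekloc}, for both operads. Passing from $B$ to $\Gamma(V,\calO)$ thus selects the same components in both mapping spaces. This proves full faithfulness.

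Pullbacks preserve connective objects and satisfy (M). Conversely, let $F$ be an exact $\EE_k$-monoidal functor with these properties. It preserves colimits by Theorem \ref{thm:cont}, so \S\ref{sec:covers} applies. Choose $c_1,\dots,c_r$ as in Proposition \ref{prop:cover}, and put $R_i=E[1/c_i]$.

By Lemma \ref{lem:kernel}, $E$ is an $\EE_k$-algebra in $D(A\otimes R)$. By Lemma \ref{lem:Ekloc}, applied to the cofibre of $c_i$, the map $E\to R_i$ is one of $\EE_k$-algebras. Being flat over $R$, the algebra $R_i$ is connective and $n$-truncated. It is therefore an $\EE_\infty$-algebra over $A\otimes R$ by Lemma \ref{lem:stable}. Lemmas \ref{lem:kernel} and \ref{lem:point} now give points $h_i\in X(R_i)$ and $\EE_k$-monoidal equivalences $F(-)\otimes_RR_i\simeq h_i^*$.

Thus $F$ becomes a pullback over the faithfully flat $R$-algebra $R'=\prod R_i$. Both $X(-)$ and $\Fun^{\ex}_{\EE_k}(D(X),D(-))$ satisfy flat descent. All terms of the \v Cech nerve of $R\to R'$ are $n$-truncated, so the comparison functor is fully faithful on each of them. It follows that $F$ is a pullback.
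\end{proof}

\begin{remark}
Both sides of Theorem \ref{thm:main} take colimits in $S$ to limits and satisfy flat descent. So the theorem holds for every stack $S$ that is a colimit of $n$-truncated affine schemes. For instance, $k=2$ suffices for every classical algebraic stack $S$.
\end{remark}

\section{Weak tensor functors}

This section is devoted to Theorem \ref{thm:weak}, so $S=\Spec(R)$ is classical. The last step of the previous proof is no longer available, since homotopy categories do not satisfy descent. Instead we describe isomorphisms of weak tensor functors by maps of ordinary rings, and descend those.

\begin{lemma}\label{lem:hring}
Let $T$ be a connective $\EE_\infty$-ring, and let $Q$ be a homotopy algebra in $D(T)$. Let $c\in\pi_0Q$ be such that $Q[1/c]$ is connective. Then every map $\varphi_0:\pi_0Q\to C$ of ordinary commutative $\pi_0T$-algebras with $\varphi_0(c)$ invertible is induced by a unique map of homotopy algebras $Q\to C$.
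\end{lemma}

\begin{proof}
Put $u=\varphi_0(c)$, and take tensor powers over $T$. Call a $T$-linear map $\psi:Q^{\otimes r}\to C$ \emph{homogeneous} if $\psi\circ(c\otimes\dots\otimes c)\simeq u^r\psi$. In that case the maps $u^{-rm}\psi$, for $m\geq0$, extend to a map from the telescope $Q[1/c]^{\otimes r}$. This telescope is connective, with $\pi_0$ the $r$-th tensor power of $(\pi_0Q)[1/c]$, and $C$ is discrete. So a homogeneous map is determined up to homotopy by its values on the elements $x_1\otimes\dots\otimes x_r$ with $x_i\in\pi_0Q$.

A map of homotopy algebras inducing $\varphi_0$ is homogeneous, which gives uniqueness. For existence, let $\varphi$ be the composite $Q\to Q[1/c]\to(\pi_0Q)[1/c]\to C$. It is unital. It is homogeneous because multiplication by $c$ extends to $Q[1/c]$. The two maps $Q\otimes_TQ\to C$ whose agreement expresses multiplicativity are then homogeneous too. They agree on the elements $x_1\otimes x_2$, so they are homotopic.
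\end{proof}

Let $F$ be as in \S\ref{sec:covers}, let $g\in X(R)$, and let $C$ be a flat $R$-algebra. Write $F_C=F(-)\otimes_RC$, and similarly $g^*_C$. By Lemma \ref{lem:kernel}, maps of homotopy algebras $F_C\to g_C^*$ correspond to maps of homotopy algebras $e:F(g_*\calO)\to C$ in $D(R\otimes R)$. Call such a transformation, or a ring map $e:\pi_0F(g_*\calO)\to C$, \emph{admissible} if $e(J_g(F))$ generates the unit ideal. Every isomorphism $F_C\simeq g_C^*$ is admissible, because $g^*\calJ_g\to R$ is surjective on $\pi_0$.

\begin{lemma}\label{lem:admissible}
Passing to $\pi_0$ gives a bijection, natural in $C$, between admissible transformations $F_C\to g_C^*$ and admissible maps of $R\otimes_\Z R$-algebras $\pi_0F(g_*\calO)\to C$.
\end{lemma}

\begin{proof}
By extension of scalars, we may replace $F(g_*\calO)$ by the homotopy algebra $Q=F_C(g_*\calO)$ in $D(R\otimes C)$. An admissible ring map extends $C$-linearly to $\pi_0Q$, and the extension takes some $c\in J_g(F_C)$ to $1$. By Lemma \ref{lem:local} for $F_C$, the module $Q[1/c]$ is connective. Now apply Lemma \ref{lem:hring}.
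\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
The space $X(R)$ is an ordinary groupoid, since the diagonal of $X$ is quasi-affine. Let $f,g\in X(R)$, and put $V=S\times_{f,X,g}S$ and $Q=f^*g_*\calO=\Gamma(V,\calO)$. By Construction \ref{con:ideal}, the nonvanishing loci $V_c$ of the elements $c\in J_g(f^*)$ are affine and cover $V$. So the classical truncation of $V$ is the complement of the vanishing locus of $J_g(f^*)$ in $\Spec(\pi_0Q)$. Admissible ring maps $\pi_0Q\to R$ are therefore the same as maps $S\to V$ over $S\times S$, that is, isomorphisms $f\simeq g$. The isomorphism $f^*\simeq g^*$ induced by a map $S\to V$ corresponds to restriction of functions along it. Lemma \ref{lem:admissible} now gives full faithfulness.

Let $F$ be a weak tensor functor that preserves connective objects and satisfies (M). It preserves colimits by Theorem \ref{thm:cont}. Choose the $c_i$ as in Proposition \ref{prop:cover}. Each $R_i=E[1/c_i]$ is discrete, and so is an ordinary algebra over $\pi_0(A\otimes R)$. By Lemma \ref{lem:hring}, the localization $\pi_0E\to R_i$ comes from a map of homotopy algebras $E\to R_i$. Lemma \ref{lem:point} then gives a point $h\in X(R')$ over the faithfully flat algebra $R'=\prod R_i$, and an isomorphism $\alpha:F_{R'}\simeq h^*$.

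By full faithfulness over $R'\otimes_RR'$ and $R'\otimes_RR'\otimes_RR'$, the isomorphism $\alpha$ equips $h$ with a descent datum. So $h$ descends to some $f\in X(R)$, and the two base changes of $\alpha:F_{R'}\simeq f^*_{R'}$ to $R'\otimes_RR'$ agree. The corresponding ring map $\pi_0F(f_*\calO)\to R'$ therefore takes values in $R$. As a map to $R$ it is admissible, by faithful flatness. By Lemma \ref{lem:admissible} it comes from a transformation $\beta:F\to f^*$ whose base change to $R'$ is $\alpha$. Hence $\beta$ is an isomorphism.
\end{proof}

\section{Non-geometric functors}

It remains to prove Theorem \ref{thm:sharp} and Corollary \ref{cor:equiv}.

\subsection{The bound on $k$}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
The category $D(X)$ consists of $\Z^2$-graded complexes over $\Q$, with the convolution product. So colimit preserving $\EE_k$-monoidal functors $D(X)\to D(R)$ correspond to $\EE_k$-maps $\Z^2\to\Pic(R)$, that is, to pointed maps
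\[ K(\Z,k)\times K(\Z,k)\to B^k\Pic(R). \]
The augmentation of $R$ splits the infinite loop space $\Pic(R)$ as $\Pic(\Q)\times K(\Q,k)$. Thus $K(\Q,2k)$ is a factor of $B^k\Pic(R)$. Take the map to this factor that classifies the product of the two fundamental classes. The resulting functor takes each character to $R$, so it preserves connective objects.

This map is essential, but it is null on both copies of $K(\Z,k)$. The map attached to a symmetric monoidal functor is an $H$-map, so it is determined up to homotopy by these two restrictions. Hence our functor is not equivalent to a symmetric monoidal one.
\end{proof}

The ring $R$ is $n$-truncated whenever $k\leq n+1$. So Theorem \ref{thm:main} fails for every $k\geq1$ outside the stated range.

\subsection{Measurable cardinals}

From now on, let $\lambda$ be the least measurable cardinal. It is regular.

\begin{lemma}\label{lem:ultra}
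There is an exact and $t$-exact symmetric monoidal functor $J:\Sp\to\Sp$ such that $R\otimes J(-)$ fails to preserve colimits for every nonzero $\EE_\infty$-ring $R$.
\end{lemma}

\begin{proof}
Let $\calU$ be a nonprincipal $\lambda$-complete ultrafilter on $\lambda$, and let $j$ be the ultrapower functor on sets. Put
\[ J(M)=\colim_{\Lambda\in\calU}\ \prod_\Lambda M. \]
This functor is exact and lax symmetric monoidal, and $\pi_dJ(M)=j(\pi_dM)$. By countable completeness, $j$ fixes countable sets and commutes with countable unions. It follows that $J$ preserves countable sums, and that $j(G^{\oplus I})=G^{\oplus j(I)}$ for every countable abelian group $G$. Thus $J(\Sph^{\oplus I})\simeq\Sph^{\oplus j(I)}$.

Since $j(I\times I')=j(I)\times j(I')$, the map $J(M)\otimes J(M')\to J(M\otimes M')$ is an equivalence when $M$ and $M'$ are sums of copies of $\Sph$. Every spectrum is built from such sums by shifts, cofibres and countable sums. So $J$ is symmetric monoidal. Finally, $\lambda\to j(\lambda)$ is not surjective, so $R^{\oplus\lambda}\to R\otimes J(\Sph^{\oplus\lambda})$ is not an equivalence.
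\end{proof}

Let $X$ and $p:U=\Spec(A)\to X$ be as in Theorem \ref{thm:sharp}(2). Call $M\in D(X)$ \emph{$\lambda$-small} if $\pi_*\Gamma(U,M)$ has cardinality less than $\lambda$. Equivalently, $\Gamma(U,M)$ is a $\lambda$-compact $A$-module. These objects are closed under tensor products, truncations, retracts and $\lambda$-small colimits. They include $p_*\calO_U$ and all pseudo-coherent complexes.

\begin{lemma}\label{lem:small}
The $\lambda$-small objects are $\lambda$-compact and generate $D(X)$. Hence $D(X)$ is their $\mathrm{Ind}_\lambda$-completion.
\end{lemma}

\begin{proof}
Mapping spaces in $D(X)$ are totalizations of mapping spaces on the \v Cech nerve of $p$, and totalizations commute with $\lambda$-filtered colimits. This gives compactness.

A discrete sheaf is the $\lambda$-filtered union of its $\lambda$-small subsheaves. Indeed, a submodule of its sections on $U$ of cardinality less than $\lambda$ can be enlarged in countably many steps to one that is stable under the descent datum, and the cardinality stays below $\lambda$.

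Now let $M$ be connective, and let $N_0\subset\pi_0M$ be $\lambda$-small. We construct compatible maps $N_m\to\tau_{\leq m}M$ with $N_m$ both $\lambda$-small and $m$-truncated. By compactness, the composite
\[ N_m\to\tau_{\leq m}M\to(\pi_{m+1}M)[m+2] \]
factors through $N'[m+2]$ for a $\lambda$-small subsheaf $N'\subset\pi_{m+1}M$. Put $N_{m+1}=\fib(N_m\to N'[m+2])$. By left completeness, $\lim N_m$ is $\lambda$-small and maps to $M$, with image $N_0$ on $\pi_0$. Applying this to shifts of truncations shows that every nonzero complex receives a nonzero map from a $\lambda$-small one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
Let $S=\Spec(R)$ and $F\in\calT_X(S)$. By Theorem \ref{thm:cont}, $F$ preserves $\lambda$-small colimits. By Lemma \ref{lem:small}, its restriction to $\lambda$-small objects extends uniquely to a colimit preserving symmetric monoidal functor $F^\natural$. Every connective complex is a filtered colimit of connective $\lambda$-small ones, so $F^\natural$ preserves connective objects. By Theorem \ref{thm:main}, $F\mapsto F^\natural$ defines a map of fpqc sheaves $\calT_X\to X$. The same construction applies to $U$ and $\pt$, compatibly with $U\to X\to\pt$. Together with restriction along $\Sp\to D(X)$, it gives a map
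\begin{equation}\label{eq:product}
\calT_X\to X\times\calT_{\pt}.
\end{equation}

Let $Y$ be $X$ or $\pt$, and let $q:U\to Y$ be the given map. We claim that $\calT_U\simeq\calT_Y\times_YU$. The category $D(U)$ consists of the $q_*\calO_U$-modules in $D(Y)$. Apply the universal property of module categories among $\infty$-categories with $\lambda$-small colimits \cite[\S\S4.8.4--4.8.5]{HA}. It shows that symmetric monoidal extensions of $F\in\calT_Y(S)$ to $D(U)$ that preserve such colimits correspond to $R$-algebra maps $F(q_*\calO_U)\to R$. These extensions preserve connective objects, because a connective $A$-module is a geometric realization of free modules. So the fibre of $\calT_U(S)\to\calT_Y(S)$ over $F$ is $\Map(F(q_*\calO_U),R)$. Likewise, the fibre of $U(S)\to Y(S)$ over $F^\natural$ is $\Map(F^\natural(q_*\calO_U),R)$. The two agree because $q_*\calO_U$ is $\lambda$-small, which proves the claim.

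The two cases of the claim give $\calT_X\times_XU\simeq\calT_U\simeq U\times\calT_{\pt}$. So \eqref{eq:product} becomes an equivalence after base change along the cover $p$, and is an equivalence by descent. The description of the functor attached to $(f,J)$ is immediate from the construction. The last assertion is Lemma \ref{lem:ultra}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:equiv}]
Assume (1). By Theorem \ref{thm:cont}, all the functors in (2), (3) and (4) preserve colimits. Then (2) is Theorem \ref{thm:BHL}, and (4) is the universal property of spectra. Statement (3) becomes the equivalence $\Map(S,X)\simeq\Fun^L_\otimes(D(X),D(S))$ of \cite[Theorem 1.5]{Bh} and \cite[Theorem 9.6.0.1]{SAG}. If (1) fails, then Theorem \ref{thm:sharp}(2) with $X=S=\pt$ contradicts each of (2), (3) and (4).
\end{proof}

\begin{thebibliography}{BHL17}

\bibitem[Bha16]{Bh} B.~Bhatt, \emph{Algebraization and Tannaka duality}, Camb. J. Math. \textbf{4} (2016), 403--461.

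\bibitem[BHL17]{BHL} B.~Bhatt and D.~Halpern-Leistner, \emph{Tannaka duality revisited}, Adv. Math. \textbf{316} (2017), 576--612; arXiv:1507.01925.

\bibitem[Bla76]{Bl} A.~Blass, \emph{Exact functors and measurable cardinals}, Pacific J. Math. \textbf{63} (1976), 335--346.

\bibitem[BZ14]{BZ} S.~Breaz and J.~\v Zemli\v cka, \emph{The defect functor of a homomorphism and direct unions}, arXiv:1408.2016.

\bibitem[EM02]{EM} P.~Eklof and A.~Mekler, \emph{Almost free modules: set-theoretic methods}, revised edition, North-Holland, 2002.

\bibitem[HR19]{HR} J.~Hall and D.~Rydh, \emph{Coherent Tannaka duality and algebraicity of Hom-stacks}, Algebra Number Theory \textbf{13} (2019), 1633--1675.

\bibitem[DAG]{DAG} J.~Lurie, \emph{Derived algebraic geometry VIII: Quasi-coherent sheaves and Tannaka duality theorems}, 2011.

\bibitem[HA]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[SAG]{SAG} J.~Lurie, \emph{Spectral algebraic geometry}, 2018.

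\bibitem[MS26]{MS} J.~Mundinger and S.~Sahai, \emph{Tannakian reconstruction in derived algebraic geometry}, arXiv:2608.00999.

\bibitem[Ste23]{St} G.~Stefanich, \emph{Tannaka duality and $1$-affineness}, arXiv:2311.04515.

\bibitem[Trn71]{Tr} V.~Trnkov\'a, \emph{On descriptive classification of set-functors I, II}, Comment. Math. Univ. Carolinae \textbf{12} (1971).

\end{thebibliography}

\end{document}
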